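# QuSpec: A Quantum Spectral Representation for Nodes with Optimal Query Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a training-free quantum method for scoring the similarity of nodes and show that its query cost is optimal up to logarithmic factors. A node is represented by the quantum walk operator on the subspace it generates, or equivalently by its spectral measure, and two nodes are compared in Wasserstein distance. This score does not depend on node labels, whereas the score of the QuOp algorithm can change from 1 to 0 under a relabeling. We estimate the score to error $\varepsilon$ with $\tilde O(1/\varepsilon)$ graph queries, independently of the size of the graph. Every quantum algorithm needs $\Omega(1/\varepsilon)$ queries and every classical algorithm needs $2^{\Omega(1/\varepsilon)}$, even at maximum degree four. Writing down the representation of one node takes $\Theta(1/\varepsilon^2)$ quantum queries, so comparing nodes is quadratically cheaper than embedding them. For the spectral density of a whole graph, we lower the best known quantum bound from $\tilde O(\varepsilon^{-3})$ to $\tilde O(\varepsilon^{-5/2})$ in the same query model, and to $O(\varepsilon^{-2})$ when adjacency lists can be inverted.

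## I. Introduction

This paper develops a quantum method, which we call **QuSpec**, for deciding how alike two nodes of a graph are. It has no trainable parameters, and its number of qubits is logarithmic in the number of nodes.

Our starting point is the QuOp algorithm of Vlasic and Aguinaga [1]. QuOp exponentiates the adjacency matrix of the neighborhood of each node and compares two such operators with a fidelity test. Its advantage over classical embeddings is supported by small simulations. It also reads the entire neighborhood, which can grow exponentially with the number of hops. Moreover, its stated invariance under relabeling fails, as we show below.

We keep the idea that a node is a walk operator, and retain the part of that operator which labels cannot affect. This part is the spectral measure of the node, a known graph signature [2,3]. Our contribution is to determine the cost of using it. The closest earlier result is due to Li, Liao and Yang [4], who learn the spectral measure of a whole graph with $\tilde O(\varepsilon^{-3})$ quantum queries.

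| Task, to error $\varepsilon$ | Upper bound | Lower bound |
|---|---|---|
| Score two nodes, quantum | $\tilde O(\varepsilon^{-1})$, Claim 5 | $\Omega(\varepsilon^{-1})$, Claim 8 |
| Score two nodes, classical | $2^{O(1/\varepsilon)}$, method of [5] | $2^{\Omega(1/\varepsilon)}$, Claim 9 |
| Embed one node, quantum | $O(\varepsilon^{-2})$, Claim 6 | $\Omega(\varepsilon^{-2})$, Claim 10 |
| Whole-graph density, quantum, model of [4] | $\tilde O(\varepsilon^{-5/2})$, Claim 7 | $\tilde\Omega(\varepsilon^{-4/3})$ [4] |

Section II reviews classical methods and fixes the query model. Section III derives the algorithms and compares them with other quantum methods. Section IV proves the lower bounds. Section V summarizes the results and their limits.

## II. Classical Graph Embedding

*Node embeddings.* Node2Vec [6] and FastRP [7] map nodes to vectors using random walks or random projections. Spectral methods instead record how a node is spread over the eigenvalues of a graph matrix. Dong, Benson and Bindel [2] use this local density of states to analyze networks. Yacoubou Djima and Yim [3] prove that it is stable in Wasserstein distance under perturbations of the graph.

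*Spectral density estimation.* Cohen-Steiner et al. [5] learn the spectral density of a graph with $2^{O(1/\varepsilon)}$ local queries by estimating return probabilities. Their method applies equally to a single node. Jin et al. [8] and Peng et al. [9] proved lower bounds for non-adaptive random walks, and Li et al. [4] proved that $2^{\Omega(1/\varepsilon)}$ local queries are necessary.

Let $G$ be a simple graph on $n$ nodes with adjacency matrix $A$. Its normalized adjacency matrix has entries $H_{xy}=A_{xy}/\sqrt{\deg x\,\deg y}$, with zero rows at isolated nodes. The **spectral measure** of a node $v$ is the probability measure $\mu_v$ on $[-1,1]$ satisfying
$$\int f\,d\mu_v=\langle v|f(H)|v\rangle .$$
The **spectral density** of $G$ is $\frac1n\sum_v\mu_v$. The Wasserstein distance $W_1(\mu,\mu')$ is the least value of $\mathbb E|X-X'|$ over couplings of $\mu$ and $\mu'$. It equals the $L^1$ distance between their distribution functions.

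An algorithm may ask for the degree of $x$, or for the $i$th neighbor of $x$. It may also make a **port query**, which returns the position of $y$ in the list of $x$, or $0$ if they are not adjacent. Quantum algorithms make these queries in superposition. Algorithms succeed with probability at least $2/3$, and $\varepsilon$ is below a small constant. The notation $\tilde O$ hides polylogarithmic factors in $1/\varepsilon$, in its argument, and in inverse failure probabilities, but never in $n$.

**Remark 1.** The position of a neighbor can be found with $O(\sqrt{\deg x})$ neighbor queries by exact Grover search [10], or with $O(\log\deg x)$ if lists are sorted. Port queries therefore add nothing at bounded degree. The model of [4] has adjacency tests in place of port queries, and we treat it separately in Claim 7. All our lower bounds allow port queries.

## III. QuSpec Algorithm

### A. Motivation and Description

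QuOp scores two nodes by $|\langle 0|e^{iA_v}e^{-iA_u}|0\rangle|^2$, where $A_u$ and $A_v$ are their local adjacency matrices. Claim 1 of [1] asserts that conjugating both matrices by a permutation preserves this number. The difficulty is that the permutation can move $|0\rangle$.

For an example, let $u$ and $v$ be the centers of two disjoint weighted paths on three nodes. Give each center local index $0$, and put $\alpha=\pi\cos\frac\pi8$ and $\beta=\pi\sin\frac\pi8$. The edges from $u$ to indices $1,2$ have weights $\alpha,\beta$, and those from $v$ have weights $\beta,\alpha$. Both matrices have eigenvalues $0,\pm\pi$. Each exponential is therefore $2|k\rangle\langle k|-I$, with kernel vector $k=(0,\beta,-\alpha)/\pi$ for $u$ and $k=(0,\alpha,-\beta)/\pi$ for $v$. Both send $|0\rangle$ to $-|0\rangle$, so the score is $1$. However,
$$e^{-iA_u}|1\rangle=-\tfrac{1}{\sqrt2}(|1\rangle+|2\rangle),\qquad e^{-iA_v}|1\rangle=\tfrac1{\sqrt2}(|1\rangle-|2\rangle).$$
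Exchanging the indices $0$ and $1$ in both matrices thus changes the score to $0$.

To remove the labels, let $U_v$ be the restriction of $e^{-iH}$ to $\operatorname{span}\{H^k|v\rangle:k\ge0\}$, with $|v\rangle$ as a marked vector. Define
$$d(u,v)=W_1(\mu_u,\mu_v),$$
and call $1-d(u,v)$ the **QuSpec score**. The following properties are standard.

**Claim 1.** *The score lies in $[0,1]$ and is invariant under relabeling. It equals $1$ exactly when some unitary intertwines $U_u$ with $U_v$ and sends $|u\rangle$ to $|v\rangle$. For all real $t$,*
$$\big|\langle u|e^{-itH}|u\rangle-\langle v|e^{-itH}|v\rangle\big|\le |t|\,d(u,v).$$

*Proof.* A relabeling permutes $H$ and $|v\rangle$ together, so it preserves $\mu_v$. Both measures have mean zero because $H$ has zero diagonal. For independent samples $X,Y$, this gives $d\le\mathbb E|X-Y|\le\mathbb E(1-XY)=1$.

By the spectral theorem, $U_v$ is multiplication by $e^{-i\lambda}$ on $L^2(\mu_v)$, with marked vector $1$. Since $e^{-i\lambda}$ is injective on $[-1,1]$, the marked operator determines $\mu_v$, and conversely. The last bound holds because $e^{-it\lambda}$ is $|t|$-Lipschitz in $\lambda$. ∎

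We access $\mu_v$ through Szegedy's walk [11]. Let $\Gamma|x\rangle=|x\rangle|\phi_x\rangle$, where $\phi_x$ is the uniform superposition of the neighbors of $x$. If $x$ is isolated, $\phi_x$ is an extra basis state $\bot$. To apply $\Gamma$, form a superposition of list positions, query the neighbor, and erase the position with a port query. Hence
$$W=(2\Gamma\Gamma^\dagger-I)\,\mathrm{SWAP}$$
costs $O(1)$ queries.

We have $\Gamma^\dagger W\Gamma=H$ and $(W+W^{-1})\Gamma=2\Gamma H$, so $\Gamma^\dagger W^k\Gamma=T_k(H)$, the $k$th Chebyshev polynomial of $H$. With $\psi=\Gamma|v\rangle$,
$$c_k:=\langle\psi|W^k|\psi\rangle=\int T_k\,d\mu_v. \tag{1}$$
Thus the distribution $\nu$ of the eigenphase $\varphi$ of $W$ in the state $\psi$ is symmetric, and $\cos\varphi$ has law $\mu_v$.

**Remark 2.** Claims 2–6 use only a pair $(W,\psi)$ satisfying (1). Qubitization [12] supplies such a pair for any block-encoded Hermitian matrix. The algorithms therefore also cover the weighted and Hermitian adjacency matrices used by QuOp, given block-encodings of them.

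For $\theta\in[0,\pi]$, put $F(\theta)=\nu([-\theta,\theta])$. Computing sine coefficients, and substituting $x=\cos\theta$, gives
$$F(\theta)=\frac\theta\pi+\frac2\pi\sum_{k\ge1}c_k\frac{\sin k\theta}{k},\qquad d(u,v)=\int_0^\pi|F_u-F_v|\sin\theta\,d\theta, \tag{2}$$
where the series converges in $L^2$.

**Claim 2.** *Let $\xi\in[-\pi,\pi]$ be a symmetric random angle and let $\gamma_k=\mathbb E\cos k\xi$. Let $F^\gamma$ be the series (2) with $\gamma_kc_k$ in place of $c_k$. Then $\int_0^\pi|F-F^\gamma|\le\mathbb E|\xi|$.*

*Proof.* Take $\xi$ independent of $\varphi$. Then $F$ and $F^\gamma$ are the distribution functions of the circular distances from $0$ to $\varphi$ and to $\varphi+\xi$. These distances differ by at most $|\xi|$. ∎

We use two standard tools.

* *Amplitude estimation* [10]. A matrix element of a circuit, or the mean of an output bounded by $1$, can be estimated to error $\beta$ with failure probability $\delta$ from $O(\beta^{-1}\log(1/\delta))$ uses. Measurements inside the circuit are deferred.
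* *Hamiltonian simulation* [12,13]. If a Hermitian $X$ is block-encoded, then $e^{iMX}$ can be applied to error $\delta$ with $O(M+\log(1/\delta))$ uses.

### B. Scoring Similarity

For $|z|<1$, define
$$C(z)=1+2\sum_{k\ge1}c_kz^k=\int\frac{1+ze^{i\varphi}}{1-ze^{i\varphi}}\,d\nu(\varphi).$$
Its real part is $\operatorname{Re}C(re^{i\theta})=\int P_r(\theta+\varphi)\,d\nu>0$, where $P_r(\alpha)=(1-r^2)/|1-re^{i\alpha}|^2$ is the Poisson kernel.

Estimating $C(z)$ from a block-encoded resolvent pays the factor $1/(1-|z|)$ twice, once for the circuit and once for its normalization. We avoid the second factor by scattering a pulse off the node and measuring the reflected amplitude.

**Claim 3.** *For $|z|=r<1$ and $\beta\in(0,1]$, the value $C(z)$ can be estimated to error $\beta\max\{1,|C(z)|\}$ with $\tilde O\big(1/(\beta(1-r))\big)$ queries.*

*Proof.* Assume $r>0$, since $C(0)=1$. Fix $a\ge1$ and put $\rho=\frac{a-1}{a+1}$ and $\tau=\sqrt{1-\rho^2}$. We first estimate
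$$s=\frac{C-a}{C+a}.$$

Using a flag qubit, adjoin orthonormal states $|0\rangle,\dots,|M-1\rangle$ to the walk space as a direct sum. Let $W$ act trivially on them. Let $B_j$ be the unitary
$$|j\rangle\mapsto-\rho|j\rangle+\tau\psi,\qquad \psi\mapsto\tau|j\rangle+\rho\psi,$$
which fixes everything orthogonal to these two vectors. It is a two-level gate conjugated by the controlled preparation of $\psi$. Hence $V=WB_{M-1}\cdots WB_0$ costs $O(M)$ queries.

Set
$$w=\frac{C-1}2,\qquad \kappa=\frac{\tau}{1+(1-\rho)w},\qquad \xi=\kappa\,zW(I-zW)^{-1}\psi .$$
The denominator of $\kappa$ equals $(1-\rho)(C+a)/2$, which is nonzero. We have $\langle\psi|\xi\rangle=\kappa w$, and direct substitution gives $-\rho+\tau\kappa w=s$ and $\tau-(1-\rho)\kappa w=\kappa$. Therefore
$$B_j(|j\rangle+\xi)=s|j\rangle+\xi+\kappa\psi .$$
Since $\xi+\kappa\psi=\kappa(I-zW)^{-1}\psi$, it follows that
$$WB_j(|j\rangle+\xi)=s|j\rangle+z^{-1}\xi. \tag{3}$$

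Taking norms in (3) gives $\|\xi\|^2\le r^2/(1-r^2)$. Iterating (3) with $\chi=\sum_{j<M}z^{-j}|j\rangle$ gives $V(\chi+\xi)=s\chi+z^{-M}\xi$. As $\chi$ is orthogonal to $\xi$,
$$\left|\frac{\langle\chi|V|\chi\rangle}{\|\chi\|^2}-s\right|\le\frac{\|\xi\|}{\|\chi\|}\le\frac{r^M}{\sqrt{1-r^2}} .$$
With $M=\tilde O(1/(1-r))$, amplitude estimation yields $\hat s$ with $|\hat s-s|\le\beta/12$ at the stated cost.

Do this for $a=1,2,4,\dots$, up to the first power of two above $2/(1-r)$, which bounds $|C|$. Select the first $a$ with $|1-\hat s|\ge3/4$. If $a\ge|C|$, then $|1-s|=2a/|C+a|\ge1$, and $a$ passes the test. The selected value therefore satisfies $a\le2\max\{1,|C|\}$ and $|1-s|\ge2/3$.

Output $a(1+\hat s)/(1-\hat s)$. Since $C=a(1+s)/(1-s)$, the error is
$$\frac{2a|s-\hat s|}{|1-s||1-\hat s|}\le\frac{a\beta}{3}.\qquad∎$$

The absolute value in (2) forces us to average a quantity that must itself be estimated. The next claim is a simple case of the quantum multilevel method of Blanchet et al. [14].

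**Claim 4.** *Suppose a circuit with $S\ge1$ queries samples $\theta$, and $|R(\theta)|\le1$. Suppose that, for every $\beta\in(0,1]$, $R(\theta)$ can be estimated to error $\beta$ with $\tilde O(S/\beta)$ queries. Then, for $\eta\in(0,1]$, $\mathbb ER$ can be estimated to error $\eta$ with $\tilde O(S/\eta)$ queries.*

*Proof.* Put $I=\lceil\log_2(4/\eta)\rceil$ and $\hat R_0=0$. For $1\le i\le I$, let $\hat R_i\in[-1,1]$ estimate $R(\theta)$ to error $2^{-i}$ with failure probability $\delta$. Let $Y_i$ be $\hat R_i-\hat R_{i-1}$, clipped to $[-3\cdot2^{-i},3\cdot2^{-i}]$.

Clipping matters only after a failure, so
$$\Big|\mathbb ER-\sum_{i=1}^I\mathbb EY_i\Big|\le2^{-I}+O(I\delta).$$
This is at most $\eta/2$ for a suitable $\delta=\Theta(\eta/I)$. Estimate each $\mathbb EY_i$ to error $\eta/(2I)$. This takes $\tilde O(2^{-i}/\eta)$ uses of a circuit with $\tilde O(2^iS)$ queries. ∎

The error in Claim 3 is large where $|C|$ is large. We compensate by sampling those angles more often. Put $r_j=1-2^{-j}$ and define
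$$\Psi_r(\theta)=\frac2\pi\sum_{k\ge1}(c_k^u-c_k^v)\,r^k\frac{\sin k\theta}k,\qquad \omega_\ell(\theta)=\sum_{j=0}^\ell\operatorname{Re}(C_u+C_v)(r_je^{i\theta}),$$
$$R_\ell(\theta)=2^\ell\,|\sin\theta|\;\frac{|\Psi_{r_\ell}(\theta)|-|\Psi_{r_{\ell-1}}(\theta)|}{\omega_\ell(\theta)} .$$
Choose $L$ with $2^L=\Theta(\varepsilon^{-1}\log(1/\varepsilon))$. Let $\Omega_N$ be the grid of $N=2^{3L}$ equally spaced angles on the circle, and set
$$\Phi_\ell=\frac\pi N\sum_{\theta\in\Omega_N}|\Psi_{r_\ell}(\theta)\sin\theta|,\qquad q_\ell(\theta)=\frac{\omega_\ell(\theta)}{2(\ell+1)N}.$$

> **Algorithm 1: QuSpec score**
>
> **Input:** query access to $G$, nodes $u,v$, and accuracy $\varepsilon$.
>
> 1. Estimate $\Phi_1$ from the first $O(\log(1/\varepsilon))$ moments $c_k^u,c_k^v$, and store it in $\hat d$.
> 2. For $\ell=2,\dots,L$:
>    * Estimate $\sum_\theta q_\ell(\theta)R_\ell(\theta)$ to error $O(\varepsilon2^\ell/L^2)$ by Claim 4. Sample $\theta$ by phase estimation and evaluate $R_\ell(\theta)$ by Claim 3.
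>    * Multiply the estimate by $2\pi(\ell+1)2^{-\ell}$ and add it to $\hat d$.
> 3. Return $1-\hat d$.

**Claim 5 (main result).** *On every graph, Algorithm 1 estimates the score to error $O(\varepsilon)$ with $\tilde O(1/\varepsilon)$ queries and $\log n\cdot\operatorname{polylog}(1/\varepsilon)$ qubits.*

*Proof.* All subroutines are run with failure probability a sufficiently high power of $\varepsilon$. We use that, uniformly for $0\le r<1$ and $|\alpha|\le\pi$,
$$|1-re^{i\alpha}|=\Theta(1-r+|\alpha|). \tag{4}$$

*Telescoping.* Apply Claim 2 with the Poisson kernel, for which $\gamma_k=r_L^k$. By (4), $\mathbb E|\xi|=O(L2^{-L})$. The function $\Psi_{r_L}$ is bounded by $1$ and is $O(2^L)$-Lipschitz, so passing to the grid costs $O(2^L/N)$. Hence $|d(u,v)-\Phi_L|=O(\varepsilon)$. By the definitions,
$$\Phi_\ell-\Phi_{\ell-1}=2\pi(\ell+1)2^{-\ell}\sum_\theta q_\ell(\theta)R_\ell(\theta).$$
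The series for $\Psi_{1/2}$ converges geometrically. Amplitude estimation of (1) therefore gives $\Psi_{1/2}$ uniformly to any error $\eta$ with $\tilde O(1/\eta)$ queries, which handles step 1.

*Boundedness.* Given $|\alpha|\le\pi$, choose $0\le j\le\ell$ with $2^{-j}=\Theta(2^{-\ell}+|\alpha|)$. By (4), for $r\le r_\ell$,
$$\left|\frac{1+re^{i\alpha}}{1-re^{i\alpha}}\right|=O\!\left(\frac1{2^{-\ell}+|\alpha|}\right)=O\big(P_{r_j}(\alpha)\big).$$
Bound the right side by the sum over all $j\le\ell$ and integrate. Since also $\omega_\ell\ge2$, we obtain
$$1+|C_u(re^{i\theta})|+|C_v(re^{i\theta})|=O(\omega_\ell(\theta))\qquad(r\le r_\ell). \tag{5}$$
Termwise differentiation gives
$$\partial_r\Psi_r(\theta)=\frac{\operatorname{Im}(C_u-C_v)(re^{i\theta})}{\pi r}. \tag{6}$$
For $\ell\ge2$, the interval $[r_{\ell-1},r_\ell]$ has length $2^{-\ell}$ and lies above $1/2$. So (5) and (6) imply $R_\ell=O(1)$.

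*Sampling.* Choose one of the two nodes and $j\in\{0,\dots,\ell\}$ uniformly, and put $r=r_j$. With $M=2L2^\ell\le N$, prepare the normalized state proportional to $\sum_{k<M}r^k|k\rangle W^k\psi$. Measure the first register in the Fourier basis of $\mathbb Z_N$. The angle $\theta$ appears with probability
$$\frac1N\int P_r(\varphi-\theta)\,\frac{|1-r^Me^{iM(\varphi-\theta)}|^2}{1-r^{2M}}\,d\nu=\frac{\operatorname{Re}C(re^{i\theta})}{N}\big(1+O(e^{-2L})\big),$$
where we used the symmetry of $\nu$. Thus $\tilde O(2^\ell)$ queries sample $q_\ell$ up to a relative error $O(e^{-2L})$, whose total effect on $\hat d$ is $O(\varepsilon)$.

*Evaluation.* Fix $\theta$ and $\beta\in(0,1]$. We estimate $R_\ell(\theta)$ to error $O(\beta)$ with $\tilde O(2^\ell/\beta)$ queries. First apply Claim 3 to each term of $\omega_\ell$, with parameter a small multiple of $\beta/\ell$. By (5), this gives $\omega_\ell$ to relative error $\beta/2$. Next estimate $\Psi_{1/2}(\theta)$ to error $\beta2^{-\ell}$.

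For $2\le j\le\ell$, integrate (6) over $[r_{j-1},r_j]$ by Gauss quadrature with $Q$ nodes. This rule has positive weights and is exact up to degree $2Q-1$. The power series of $\partial_r\Psi_r$ in $r$ is $O(2^j)$ on the complex disc of radius $2^{-j}$ about the midpoint. This radius is twice the half-length of the interval, so Cauchy's estimate bounds the quadrature error by $O(4^{-Q})$. Take $Q=O(\log(2^\ell/\beta))$ large enough that this is at most $\beta2^{-\ell}/\ell$.

At each quadrature node, apply Claim 3 with parameter $\beta_j=\beta2^{j-\ell}/\ell$. This costs $\tilde O(2^j/\beta_j)=\tilde O(2^\ell/\beta)$ queries. By (5), the resulting error in the $j$th integral is
$$O(2^{-j}\beta_j\omega_\ell)=O(\beta2^{-\ell}\omega_\ell/\ell).$$
Summing over $j$ gives both $\Psi_{r_\ell}(\theta)$ and $\Psi_{r_{\ell-1}}(\theta)$ to error $O(\beta2^{-\ell}\omega_\ell)$. Hence $R_\ell(\theta)$ is obtained to error $O(\beta)$.

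*Total.* Apply Claim 4 to a constant multiple of $R_\ell$, with $S=\tilde O(2^\ell)$ and $\eta=\varepsilon2^\ell/L^2$. Each level costs $\tilde O(1/\varepsilon)$ queries and contributes error $O(\varepsilon/L)$. The estimation routines are nested to constant depth, and each holds polylogarithmically many copies of its subroutine's registers. This gives the qubit count. ∎

### C. Computing the Embedding

Some applications need a classical description of $\mu_v$. We obtain one by estimating low moments accurately with short walks and high moments roughly with long walks.

We use phase estimation with the sine window [15],
$$a_j=\sqrt{2/M}\,\sin(\pi j/M)\quad(0\le j\le M),\qquad a_j=0\ \text{ otherwise},$$
where $M\ge2$. Let $\gamma^M_k=\sum_ja_ja_{j+k}\in[0,1]$. These are the Fourier coefficients of the density $|\sum_j a_je^{ij\xi}|^2/2\pi$, and they vanish for $k\ge M$.

The identity $a_{j-1}+a_{j+1}=2\cos(\pi/M)a_j$ for $0<j<M$ gives $\gamma^M_1=\cos(\pi/M)$. Since $1-\cos k\xi\le k^2(1-\cos\xi)$ and $\xi^2\le\frac{\pi^2}{2}(1-\cos\xi)$,
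$$\gamma^M_k\ge1-\frac{\pi^2k^2}{2M^2},\qquad \mathbb E\xi^2=O(M^{-2}). \tag{7}$$

Measuring $\sum_ja_je^{ij\varphi}|j\rangle$ in the Fourier basis of $\mathbb Z_{2M}$ gives an angle $\vartheta$ with
$$\mathbb Ee^{ik\vartheta}=\gamma_k^Me^{ik\varphi}\qquad(0\le k\le M).$$
In particular, its mean squared circular error is $O(M^{-2})$.

**Claim 6.** *Let $K=2^J\ge2$, $t\ge1$ and $\gamma=\gamma^K$. With $O(K(t+\log(1/\delta)))$ queries one can output a function $\hat F$ whose law is within total variation $\delta$ of a law satisfying*
$$\mathbb E\int_0^\pi|\hat F-F^\gamma|^2=O(t^{-2}).$$
*Consequently, $O(\varepsilon^{-2})$ queries suffice to output a measure $\hat\mu$ with $W_1(\hat\mu,\mu_v)\le\varepsilon$.*

*Proof.* First consider any circuit with outcome probabilities $p_1,\dots,p_m$. We estimate them all at once by the gradient method [16,17].

Prepare $m$ registers in sine windows of length $M=\lceil t\rceil+1$, with contents $j_1,\dots,j_m$. Run the circuit, rotate an ancilla to amplitude $j_y/M$ on outcome $y$, and undo the circuit. This block-encodes the diagonal operator $\sum_yp_yj_y/M$. Simulating it for time $M$ applies the phase $\prod_ye^{ij_yp_y}$ to error $\delta$, with $O(t+\log(1/\delta))$ uses of the circuit.

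With the exact phase, register $y$ performs sine-window estimation of the angle $p_y$. Rounding its outcome to the nearest angle in $[0,1]$ gives $\mathbb E(\hat p_y-p_y)^2=O(t^{-2})$ for every $y$.

For each $0\le j\le J$, apply this procedure to sine-window phase estimation of $W$ on $\psi$, using
$$M_j=2^{j+2},\qquad t_j=t\,2^{(J-j)/2},\qquad \delta_j=\delta\,2^{j-J-1}.$$
For $2^{j-1}<k\le2^j$, put
$$\hat c_k=\frac1{\gamma_k^{M_j}}\sum_\vartheta\hat p_\vartheta\cos k\vartheta .$$
Exact probabilities would give $c_k$, and $\gamma_k^{M_j}>1/2$ by (7). Parseval's identity on $\mathbb Z_{2M_j}$ yields
$$\sum_{2^{j-1}<k\le2^j}\frac{\mathbb E(\hat c_k-c_k)^2}{k^2}=O(M_j^{-1})\,\mathbb E\|\hat p-p\|_2^2=O(t_j^{-2}).$$

Let $\hat F$ be the series for $F^\gamma$ with $\hat c_k$ in place of $c_k$. Orthogonality of the sines and $\sum_jt_j^{-2}=O(t^{-2})$ give the error bound. The cost is
$$\sum_jO\big(2^j(t_j+\log(1/\delta_j))\big)=O\big(K(t+\log(1/\delta))\big).$$

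Finally, take $K,t=\Theta(1/\varepsilon)$ and $\delta=1/10$. Claim 2, equation (7) and Markov's inequality give $\int|\hat F-F|\le\varepsilon/3$ with probability at least $2/3$. Among measures on an $\varepsilon/3$-grid of $[-1,1]$, output one whose function $F$ is nearest to $\hat F$ in $L^1(\sin\theta\,d\theta)$. The triangle inequality bounds its distance from $\mu_v$ by $\varepsilon$. ∎

The algorithms extend to whole graphs. Without port queries, high degrees make the walk expensive. We show that nodes of high degree have only a second-order effect on eigenvalues away from zero, so most of them can be dropped.

**Claim 7.** *The spectral density of a graph can be learned to $W_1$ error $\varepsilon$ with $O(\varepsilon^{-2})$ queries. The distance between the spectral densities of two graphs can be estimated to error $\varepsilon$ with $\tilde O(\varepsilon^{-1})$ queries. With only degree and neighbor queries, the bounds are $\tilde O(\varepsilon^{-5/2})$ and $\tilde O(\varepsilon^{-2})$, respectively.*

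*Proof.* The pair $W\otimes I$ and $\psi=n^{-1/2}\sum_x\Gamma|x\rangle\otimes|x\rangle$ satisfies (1) for the spectral density. Claims 5 and 6 give the first two bounds.

For a threshold $\Delta$, write
$$H=\begin{pmatrix}H_0&B\\B^\dagger&H_1\end{pmatrix},$$
where $H_0$ is indexed by the nodes of degree at most $\Delta$. Setting $\phi_x=\bot$ at the other nodes gives a walk for $H_0\oplus0$. By Remark 1, each step costs $O(\sqrt\Delta)$ degree and neighbor queries. Also,
$$\|B\|_F^2+\|H_1\|_F^2=\sum_{y:\,\deg y>\Delta}\ \sum_{x\sim y}\frac1{\deg x\deg y}\le\frac n\Delta .$$

Let $N_x(\cdot)$ count eigenvalues above $x$, and fix $E>0$. Interlacing gives $N_x(H_0)\le N_x(H)$. In the other direction,
$$H\preceq\Big(H_0+\tfrac2EBB^\dagger\Big)\oplus\Big(H_1+\tfrac E2I\Big).$$
Adding a positive semidefinite matrix increases the counting function by a nonnegative amount whose integral is its trace. Moreover, $N_y(H_1)\le\|H_1\|_F^2/y^2$ for $y>0$. Hence
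$$\int_E^\infty\big(N_x(H)-N_x(H_0)\big)\,dx\le\frac2E\|B\|_F^2+\frac2E\|H_1\|_F^2\le\frac{2n}{\Delta E}.$$
The same holds for $-H$. On $\{|x|\ge E\}$, the distribution functions of the two spectral densities therefore differ by at most $4/(\Delta E)$ in $L^1$.

Taking $E=\varepsilon$ and $\Delta=\varepsilon^{-2}$ changes the density by at most $6\varepsilon$ in $W_1$. Claim 5 then estimates the distance with $\tilde O(\varepsilon^{-2})$ queries.

To learn the density, put $\varepsilon'=\varepsilon/\log_2(1/\varepsilon)$. Treat each band $E<|x|\le2E$, for $E=\varepsilon,2\varepsilon,4\varepsilon,\dots$ below $1$, by Claim 6 with
$$\Delta=\frac1{\varepsilon'E},\qquad K=\Theta(1/\varepsilon'),\qquad t=\frac{\sqrt E}{\varepsilon'},\qquad\delta=\varepsilon .$$
On that band, truncation and smoothing each contribute $L^1$ error $O(\varepsilon')$. By Cauchy–Schwarz, the expected estimation error is $O(\sqrt E/t)=O(\varepsilon')$. The cost of the band is $\tilde O(\sqrt\Delta\,Kt)=\tilde O(\varepsilon^{-5/2})$.

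Estimating the distribution function by $0$ on $[-\varepsilon,\varepsilon]$ adds error at most $2\varepsilon$. Join the pieces, apply Markov's inequality, and round to a measure as in Claim 6. Rescaling $\varepsilon$ finishes the proof. ∎

### D. Comparison with Other Methods

QuOp must read a whole $h$-hop neighborhood and synthesize its exponential. QuSpec never lists the neighborhood. The moments $c_k$ with $k\le2h+1$ depend only on the entries of $H$ within $h$ hops. By Claim 2 and (7), restricting $H$ to that neighborhood changes $\mu_v$ by $O(1/h)$. QuSpec reaches this accuracy with $\tilde O(h)$ queries, however large the neighborhood is.

QWalkVec [18] builds node features from coined quantum walks and evaluates them empirically. QuIC [19] is a training-free embedding of whole graphs, with completeness proved in exact arithmetic. Janzing and Wocjan [20] showed that certain differences of walk counts on sparse graphs are BQP-complete to estimate. We know of no earlier tight query bounds for a spectral similarity score of nodes.

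Several ingredients have precedents. Reading an answer from a reflected pulse goes back to Farhi, Goldstone and Gutmann [21]. Equation (3) is a damped form of the transducer identity of Belovs, Jeffery and Yolcu [22], and the case $a=1$ corresponds to the first-return generating function of Grünbaum et al. [23]. Sampling in proportion to mass in order to estimate a distance appears in Bravyi, Harrow and Hassidim [24]. Weighted Chebyshev errors were related to $W_1$ by Musco et al. [25], and discarding edges at high-degree nodes follows Jin et al. [26]. The step that yields $\tilde O(1/\varepsilon)$ is the combination of Claim 3 with the weight $\omega_\ell$, which bounds the estimation error at every scale and can also be sampled.

## IV. Graphs, Resolvents, and Lower Bounds

### A. Background

For nonreal $z$, let $\mathcal G(z)=\int(z-\lambda)^{-1}d\mu(\lambda)$. If $\mu$ and $\mu'$ have distribution functions $\mathsf F$ and $\mathsf F'$, integration by parts gives
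$$|\mathcal G(z)-\mathcal G'(z)|\le\int\frac{|\mathsf F(\lambda)-\mathsf F'(\lambda)|}{|z-\lambda|^2}\,d\lambda. \tag{8}$$

A partition of the nodes is **equitable** if the number of neighbors a node has in each class depends only on its own class. The uniform superpositions over the classes then span an invariant subspace of $H$. On this subspace, the squared entry between two classes is the product of the two random-walk transition probabilities between them.

Write $\mathsf Q$ for bounded-error quantum query complexity. We use the following published results.

1. A $q$-query quantum algorithm has an acceptance probability of degree at most $2q$ in the input bits. Parity of $\ell$ bits requires $\Omega(\ell)$ queries [27].
2. Deciding whether $2m$ bits have weight $m$ or $m+1$ requires $\Omega(m)$ quantum queries [28].
3. For partial Boolean functions, $\mathsf Q(f\circ g)=\Omega(\mathsf Q(f)\mathsf Q(g))$. This follows from the tightness of the general adversary bound [29] and its composition property [30, Appendix A].
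4. Join the leaves of two complete binary trees of height $h$ by a random alternating cycle, and give the nodes random $2h$-bit names. A classical algorithm that is given one root and makes at most $2^{h/6}$ neighbor-list queries finds the other root with probability at most $4\cdot2^{-h/6}$ [31].

### B. Relation with QuSpec

We first show that Claim 5 is optimal up to logarithmic factors, using the pair of cycle spectra from [8].

**Claim 8.** *Estimating $d(u,v)$ to error $\varepsilon$ requires $\Omega(1/\varepsilon)$ quantum queries, even on 2-regular graphs.*

*Proof.* Given $x\in\{0,1\}^\ell$ with $\ell\ge3$, join $(i,b)$ to $(i+1,b\oplus x_i)$ on $\mathbb Z_\ell\times\{0,1\}$. This gives one $2\ell$-cycle if $x$ has odd parity and two $\ell$-cycles otherwise. Let $u=(0,0)$, and let $v$ lie on a separate $2\ell$-cycle.

On a $k$-cycle, $\nu$ is uniform on the multiples of $2\pi/k$. In the even case, $|F_u-F_v|=1/(2\ell)$ almost everywhere, so $d=1/\ell$ by (2). In the odd case, $d=0$. Each graph query depends on at most one bit of $x$. An error below $1/(2\ell)$ thus reveals the parity, and result 1 applies. ∎

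The same example shows that comparing two spectral densities requires $\Omega(1/\varepsilon)$ queries.

For the classical bound, we hide a single edge at the far end of a pair of joined trees.

**Claim 9.** *Estimating $d(u,v)$ to error $\varepsilon$ requires $2^{\Omega(1/\varepsilon)}$ classical queries, even at maximum degree four.*

*Proof.* Take the graph in result 4, with $u$ the given root. Attach two new nodes to the other root, and join them to each other exactly when a hidden bit $\sigma$ equals $1$. Give them random unused names, and treat all remaining names as isolated nodes. Let $v$ be the corresponding root of a separate, known copy with $\sigma=0$.

The layers $0,\dots,e=2h+1$, together with the new pair, form an equitable partition. The entries $b_1,\dots,b_e$ between consecutive layers do not depend on the random cycle or on $\sigma$. All but three equal $b=\sqrt2/3$, and those three are positive constants. Hence $d(u,v)=0$ if $\sigma=0$.

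Eliminating the new pair by a Schur complement adds to the last diagonal entry the term
$$\varsigma_0=\frac1{2z}\qquad\text{or}\qquad\varsigma_1=\frac1{2(2z-1)} .$$
Write $\mathcal G^\sigma_{jk}$ for the entries of the resulting resolvent. The resolvent identity gives
$$\mathcal G^0_{00}-\mathcal G^1_{00}=(\varsigma_0-\varsigma_1)\,\mathcal G^0_{0e}\,\mathcal G^1_{e0}.$$
Define $p_{-1}=0$, $p_0=1$ and $b_{k+1}p_{k+1}=zp_k-b_kp_{k-1}$. Applying the tridiagonal matrix to the vector $(p_0,\dots,p_e)$ shows that
$$\mathcal G^\sigma_{0e}=\mathcal G^\sigma_{e0}=\big((z-\varsigma_\sigma)p_e-b_ep_{e-1}\big)^{-1}.$$

Take $z=x+i/h$ with $x\in[-\frac12,-\frac14]$. Then $z=2b\cos\alpha$, where $\alpha$ lies within $O(1/h)$ of a fixed compact subset of $(0,\pi)$. All but $O(1)$ steps of the recurrence use the matrix $\left(\begin{smallmatrix}2\cos\alpha&-1\\1&0\end{smallmatrix}\right)$. Its powers up to $2h$ have entries of the form $\pm\sin(k\alpha)/\sin\alpha=O(1)$. Thus $p_e$ and $p_{e-1}$ are $O(1)$.

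On this segment, $\varsigma_\sigma=O(1)$ and $|\varsigma_0-\varsigma_1|=\Omega(1)$. It follows that $|\mathcal G^0_{00}-\mathcal G^1_{00}|=\Omega(1)$. Integrating (8) over $x$ shows that $\pi h\,d(u,v)=\Omega(1)$ when $\sigma=1$.

So an estimate with error $\varepsilon$ reveals $\sigma$, for a suitable $h=\Theta(1/\varepsilon)$. The answers are independent of $\sigma$ until the algorithm queries a new node. To do so, it must first find the other root or guess one of two random names. With $2^{h/6}$ queries, both events have probability $o(1)$, the first by result 4. ∎

For the embedding bound, we build a node whose measure stores $\Theta(1/\varepsilon)$ bits, each of which costs $\Theta(1/\varepsilon)$ queries to read.

**Claim 10.** *Outputting $\hat\mu$ with $W_1(\hat\mu,\mu_u)\le\varepsilon$ requires $\Omega(\varepsilon^{-2})$ quantum queries, on connected unweighted graphs with $\Theta(\varepsilon^{-2})$ nodes.*

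*Proof.* Let $m$ be a large multiple of $4$. The graph consists of $u$ and blocks $j=0,\dots,m-1$. Block $j$ contains:

* a hub;
* $8m$ nodes, each adjacent to $u$ and to the hub;
* $4m$ pairs of further nodes adjacent to the hub, where pair $i$ is joined by an edge exactly when $x_{ji}=1$.

Each query depends on at most one bit of $x$. Let $p_j$ be the fraction of joined pairs in block $j$.

*The resolvent.* The node $u$ and four classes per block (hub, neighbors of $u$, joined pairs, unjoined pairs) form an equitable partition. Eliminating the classes from the outside inward gives $\mathcal G(z)=1/(z-\Sigma(z))$ at $u$, where
$$\Sigma=\frac1{2m}\sum_j\left(z-\frac{1/4}{z-\varsigma_j}\right)^{-1},\qquad \varsigma_j=\frac{1-p_j}{2z}+\frac{p_j}{2(2z-1)} .$$
Simplifying,
$$\Sigma(z)=\frac1{2z}+\frac{2z-1}{4z(1-z)}\,S(\Lambda(z)), \tag{9}$$
with
$$S(w)=\frac1m\sum_j\frac1{w-p_j},\qquad\Lambda(z)=\frac{2(2z-1)(z^2-3/4)}{1-z}.$$
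On $[\sqrt3/2,1)$, the function $\Lambda$ increases from $0$ to $\infty$ with positive derivative. It therefore has an analytic inverse $\zeta$ near $[\frac14,\frac34]$, and $\zeta'>0$ on that interval.

*Storing bits.* Let $\mathcal J=\{m/4,\dots,3m/4-1\}$ and $y\in\{0,1\}^{\mathcal J}$, and put $y_j=0$ for $j\notin\mathcal J$. Give block $j$ exactly $4j+y_j$ joined pairs.

For $j\in\mathcal J$, set $w_j=(j+\mathrm i/4)/m$ and $z_j=\zeta(w_j)$, where $\mathrm i$ is the imaginary unit. Then
$$S^y(w_j)=\sum_{k=0}^{m-1}\frac1{j-k+(\mathrm i-y_k)/4}.$$
For $k\ne j$, the $k$th term is $1/(j-k)+O((j-k)^{-2})$. Since $j\in\mathcal J$, we have $\sum_{k\ne j}1/(j-k)=O(1)$. Thus $S^y(w_j)=O(1)$, and (9) gives $|\mathcal G^y(z_j)|=\Omega(1)$.

Now suppose $y_j\ne y'_j$. The term $k=j$ changes by $2\sqrt2$ in modulus. Every other term changes by at most $1/(3(j-k)^2)$, and these changes sum to at most $\pi^2/9$. So $|S^y(w_j)-S^{y'}(w_j)|\ge1$. By (9),
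$$|\mathcal G^y-\mathcal G^{y'}|=|\mathcal G^y|\,|\mathcal G^{y'}|\,|\Sigma^y-\Sigma^{y'}|=\Omega(1)\quad\text{at }z_j .$$

Taylor expansion gives $z_j=\zeta(j/m)+\mathrm i\zeta'(j/m)/(4m)+O(m^{-2})$. The points $z_j$ therefore have imaginary parts $\Omega(1/m)$ and real parts spaced by $\Omega(1/m)$. Hence $\sum_j|z_j-\lambda|^{-2}=O(m^2)$ for every real $\lambda$. Summing (8) over $j$ yields
$$W_1(\mu_u^y,\mu_u^{y'})=\Omega\big(|\{j:y_j\ne y'_j\}|/m^2\big). \tag{10}$$

*Reading bits.* By the Gilbert–Varshamov bound, there is a code $\mathcal Y\subset\{0,1\}^{\mathcal J}$ of size $2^{\Omega(m)}$ and distance $\Omega(m)$. By (10), for a suitable $m=\Theta(1/\varepsilon)$, any $\varepsilon$-approximation of $\mu_u^y$ determines $y\in\mathcal Y$.

For a small constant $c>0$, the multilinear polynomials of degree at most $cm$ span a space of dimension below $|\mathcal Y|$. Choose a nonzero $\phi:\mathcal Y\to\mathbb R$ orthogonal to all of them, and let $f$ be the indicator of $\phi>0$. A polynomial $P$ within $1/3$ of $f$ satisfies $\sum_y\phi(y)(P(y)-\frac12)>0$, so its degree exceeds $cm$. By result 1, $\mathsf Q(f)=\Omega(m)$.

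In each block $j\in\mathcal J$, let $2m$ of the bits be input bits of weight $m+y_j$. Fix $4j-m$ further bits to $1$ and the rest to $0$. Fix the other blocks entirely. An embedding algorithm then computes $f\circ g$, where $g$ distinguishes weight $m$ from weight $m+1$. Results 2 and 3 give $\Omega(m^2)$ queries. ∎

## V. Discussion

### A. Summary

QuSpec is a training-free, label-invariant similarity score for nodes. Its quantum query complexity is $\tilde\Theta(1/\varepsilon)$, while its classical query complexity is exponential in $1/\varepsilon$. Computing the embedding itself costs $\Theta(1/\varepsilon^2)$ quantum queries. So in the worst case, a method that first writes down two accurate embeddings is quadratically slower than one that compares the operators inside the circuit.

These results concern this particular score and assume coherent access to the graph. We report no experiments and make no claim about accuracy on downstream tasks.

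### B. Potential Future Research

*Finer representations.* Cospectral nodes receive score $1$ even when their neighborhoods are not isomorphic. Walks of several particles can separate more nodes, and it would be useful to know the optimal cost of the corresponding scores.

*Remaining gaps.* We have not optimized the logarithms in Claim 5. The graphs in Claim 10 have large degrees, so the embedding cost at bounded degree remains open. For whole graphs in the model of [4], the complexity now lies between $\tilde\Omega(\varepsilon^{-4/3})$ and $\tilde O(\varepsilon^{-5/2})$. Claim 10 does not narrow this gap, because its hard information is concentrated at a single node.
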